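# Parabolic character sheaves and Howlett–Lehrer algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraic closure $\mathbf k$ of $F_q$, and let $F$ be the Frobenius map of an $F_q$-structure on $G$. To a set $J$ of simple reflections Lusztig [L04] attached a variety $Z_J$ and a class of perverse sheaves on it, the parabolic character sheaves. They span a convolution algebra $\mathcal K_J$, in which the elements induced from proper subsets of $J$ span an ideal $\tilde{\mathcal K}_J$ [L06, §36].

For a symplectic group, and for $J$ supporting a unipotent cuspidal representation, he proved in [L25, 3.5] that the unipotent part of $\mathcal K_J/\tilde{\mathcal K}_J$ becomes an Iwahori–Hecke algebra with unequal parameters over the field of rational functions. This lifts to sheaves a construction with functions from [L03, §27]. An extension to unipotent sheaves on split groups is announced in [L25, 4.3].

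**0.2.** We determine both the quotient and the whole algebra, for all parabolic character sheaves, unipotent or not. In (a) and (b) there is no restriction on $G$, on its centre, on the $F_q$-structure or on $q$. An underline denotes extension of scalars to $\mathbf C(v)$.

(a) *We have $\underline{\mathcal K}_J/\underline{\tilde{\mathcal K}}_J\cong\bigoplus_\delta\underline{\mathcal H}_\delta$.* Here $\delta$ runs over all irreducible cuspidal representations of the Levi subgroup $L_J^F$, and $\mathcal H_\delta$ is the generic Howlett–Lehrer algebra of $\delta$. The standard basis is given by an explicit formula (Theorem 3.5).

(b) *The algebra $\underline{\mathcal K}_J$ is a direct sum over the Harish-Chandra series $(K,\delta)$ of $L_J^F$. The summand for $(K,\delta)$ is the centralizer in $\underline{\mathcal H}_\delta$ of the subalgebra attached to $J$* (Theorem 3.6).

(c) *If $G$ has connected centre, or if only unipotent sheaves are considered, then (a) has an integral form.* Modulo torsion, $\mathcal K_J/\tilde{\mathcal K}_J$ is $\bigoplus_\delta h_\delta\mathcal H_\delta$, where $h_\delta$ is the generic value of $|L_J^F|/\dim\delta$ (Theorem 4.5).

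The approach of [L25] takes the cuspidal character sheaves as a basis of the quotient. We show in 5.2 that they are not a basis in general. The statement announced in [L25, 4.3(c)] fails for $SO_{10}$ and for $E_7$, and [L25, 2.15] needs a restriction on $J$.

We do not prove (c) for non-unipotent sheaves when the centre is disconnected. Loop groups are not considered.

**0.3.** Our basis is built from cuspidal representations rather than cuspidal sheaves. The idea of attaching a combination of character sheaves to a cuspidal representation occurs in [L03, §27] and [L16, §3].

We need to know that irreducible characters are combinations of character sheaves with coefficients independent of the field, along a suitable sequence of extensions of $F_q$. For connected centre this is essentially contained in Shoji's work [Sh], and a closely related conjecture is studied by Geck [G26]. Section 2 proves the version we need. Its last step, in which integrality and boundedness force a function to be constant, follows a pattern from [L85, §14] and [Sh].

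**0.4. Notation.** Let $p$ be the characteristic of $\mathbf k$. We identify $\bar{\mathbf Q}_\ell$ with $\mathbf C$ and take $q^{1/2}>0$. We write $X(n)=X^{F^n}$, and $\bar{\mathbf Z}$ for the ring of algebraic integers. For a representation $\rho$ of a finite group, $\theta_\rho(g)=\mathrm{tr}(g^{-1},\rho)$.

Let $\mathcal A=\mathbf C[v,v^{-1}]$. For $a\in\mathbf C(v)$ put $\bar a(v)=a(v^{-1})$, and let $a^*$ be obtained by conjugating the coefficients of $a$.

Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B$. The Weyl group is $W$, with simple reflections $I$ and length function $l$. **All subsets of $I$ are assumed $F$-stable.** For $J\subset I$ we have the standard parabolic subgroup $P_J=L_JU_J$ and the subgroup $W_J$. Let $\mathcal W_J$ be the group of those $w\in W$ which normalize $W_J$ and have minimal length in $wW_J$.

## 1. Sheaves and functions on $Z_J$

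**1.1.** The variety $Z_J$ consists of the pairs $(P,gU_P)$, where $P$ is conjugate to $P_J$ and $U_P$ is its unipotent radical. The group $G$ acts by conjugation, and the fibre over $P_J$ is $G/U_J$.

For $K\subset J$, consider the variety of pairs $(Q,gU_P)$ with $Q\subset P$ of types $K,J$. It maps to $Z_K$ by an affine space bundle $c$ and to $Z_J$ by a projective morphism $d$. Put $f_{K,J}=d_!c^*$ and $e_{K,J}=c_!d^*$. Convolution of complexes on $Z_J$ [L05, 32.5] is denoted by $*$.

For $w\in\mathcal W_J$ let $Z_J^w$ be the $G$-stable subvariety with fibre $P_JwP_J/U_J$. We write $C|_w$ for the restriction of a complex $C$ to $Z_J^w$, extended by zero.

A Kummer local system $\mathcal L$ on $T$ fixed by $w\in W$ gives a local system on $Z_\emptyset^w$. Let $M_{w,\mathcal L}$ be its extension by zero. The character sheaves on $Z_J$ are the simple perverse constituents of the complexes $f_{\emptyset,J}M_{w,\mathcal L}$. Let $\mathcal D_J$ be the category of complexes all of whose constituents are character sheaves.

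We use the following results of [L04, §§4, 6], [L05, §32] and [L06, 36.2–36.9].

(a) The operations $f$, $e$, $*$, $|_w$ preserve the categories $\mathcal D$.

(b) Both $f$ and $e$ are transitive, and $e(C*C')=eC*eC'$. Up to shift and twist, $e$ is left adjoint to $f$.

(c) The constituents $A$ of the restrictions of objects of $\mathcal D_J$ to $Z_J^w$ are called character sheaves on $Z_J^w$. They correspond bijectively to the character sheaves $A_0$ on the component $D_w=wL_J$ of $N_G(L_J)$, and the restriction of $A$ to $D_w$ is $A_0[\dim U_J+l(w)]$. The intermediate extension $A^\sharp$ is a character sheaf on $Z_J$.

**1.2.** In 1.2 and 1.3, complexes are mixed and defined over a finite extension $F_{q^m}$, which may be enlarged. A Frobenius module is *Tate* if each eigenvalue is a root of unity times a power of $q^{m/2}$. We give $M_{w,\mathcal L}$ a mixed structure of finite order.

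Let $\mathcal M$ be the class of objects of $\mathcal D_\emptyset$ with Tate stalks. Equivalently, these are the iterated extensions of shifts and Tate twists of the $M_{w,\mathcal L}$.

(a) *The class $\mathcal M$ contains the intermediate extensions of the $M_{w,\mathcal L}$ and is stable under $*$. For $M,M'\in\mathcal M$, the geometric $\mathrm{Hom}^*(M,M')$ is Tate. Both $M*M'$ and $\mathrm{Hom}^*(M,M')$ vanish if no $\mathcal L$ occurs in both $M$ and $M'$.*

(b) *The complex $e_{\emptyset,J}f_{\emptyset,J}M_{w,\mathcal L}$ lies in $\mathcal M$ and involves only $W_J$-conjugates of $\mathcal L$.*

Put $U=U_\emptyset$ and view the $M_{w,\mathcal L}$ as $U$-biequivariant sheaves on $G$. Enlarge $\mathcal M$ by allowing every Kummer local system on every Bruhat cell. Let $\Delta_x$ be the constant sheaf on $U\dot xU$.

The standard rank one calculation (see [MS, §3]) shows that the enlarged class is stable under convolution. It is also stable under convolution on either side with $\Delta_s$ for $s\in I$, hence with every $\Delta_x$. Indeed, the only cohomology which intervenes is that of affine spaces and of tori with Kummer coefficients. By Bott–Samelson resolutions and the decomposition theorem, the class contains the intermediate extensions. It is therefore stable under Verdier duality $\mathbf D$.

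Next, $\mathrm{Hom}^*(M,M')$ is dual to $H_c^*(Z_\emptyset,M\otimes\mathbf DM')$. Each $Z^w_\emptyset$ is paved by products of $T$ with affine spaces, so this is Tate. The vanishing statements hold because a nontrivial Kummer system on $T$ has no cohomology. This proves (a).

The stalk of $e_{\emptyset,J}f_{\emptyset,J}M$ at $(B,gU)$ is obtained by integrating $M(y^{-1}guy)$ over $y\in P_J/B$ and $u\in U/U_J$. For $x\in W_J$, the part where $y\in BxB/B$ contributes $\Delta_x*M*\Delta_{x^{-1}}$, up to shift and twist. This proves (b).

**1.3.** Call $C\in\mathcal D_J$ *good* if $e_{\emptyset,J}C\in\mathcal M$. For a $W_J$-orbit $\mathfrak o$ of Kummer systems, say that $C$ has *type* $\mathfrak o$ if $e_{\emptyset,J}C$ involves only members of $\mathfrak o$. The orbit of the trivial local system is the *unipotent* type.

(a) *Every character sheaf has a unique type, and has a good mixed structure of weight $0$. The constituents of a good complex are Tate twists of these. The constituents of a complex of type $\mathfrak o$ have type $\mathfrak o$.*

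(b) *The operations $f,e,*,|_w$ preserve good complexes. The convolution of two complexes of different types is zero.*

We use the following remark. Suppose that $C$ is pure and that $A$ is a subquotient of ${}^pH^jC$. The filtrations involved split over $\mathbf k$ [BBD]. Hence, for any cohomological functor $\Psi$ compatible with Frobenius, $\Psi(A[-j])$ is a subquotient of the Frobenius module $\Psi(C)$.

A character sheaf $A$ occurs in a pure complex $f_{\emptyset,J}M$ with $M\in\mathcal M$ simple. Give $A$ the mixed structure of such a subquotient, twisted to weight $0$. By the remark and 1.2(b), $A$ is good and has a type.

For any $C\in\mathcal D_J$, the remark and adjunction make $\mathrm{Hom}^*(C,A)$ a subquotient of $\mathrm{Hom}^*(e_{\emptyset,J}C,M)$, up to shift and twist. So it is Tate when $C$ is good, and zero when $C$ has a type different from that of $A$. In particular the type of $A$ is unique.

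If $C\ne0$, a simple quotient of its top perverse cohomology gives a geometrically nonzero morphism $C\to A\otimes\alpha[-j]$, with $\alpha$ a one-dimensional Frobenius module. Thus $e_{\emptyset,J}C\neq0$. If $C$ is good then $\alpha$ is Tate, and if $C$ has type $\mathfrak o$ then so does $A$. Passing to the cone proves (a) by induction on the number of constituents.

For $e$ and $*$, assertion (b) follows from 1.1(b) and 1.2(a), since $e_{\emptyset,J}$ kills no nonzero object. For $|_w$ it follows by base change. For $f$ it follows from the remark, transitivity and 1.2(b).

**1.4.** There are finitely many $F$-stable character sheaves $A$ on $Z_J$. Give each a good structure of weight $0$ over $F_q$; this is unique up to a root of unity. Let $\mathcal K_J$ be the free $\mathcal A$-module with these $A$ as basis.

Let $C$ be good and defined over $F_q$. A geometrically simple composition factor of ${}^pH^jC$ is some $A$ with its Frobenius multiplied by $\zeta q^{i/2}$, where $\zeta$ is a root of unity. Let $gr(C)\in\mathcal K_J$ be the sum of the corresponding terms $(-1)^j\zeta v^iA$, over all $j$ and all such factors.

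Applying $gr$ on basis elements defines $\mathcal A$-linear operations $f$, $e$, $|_w$ (for $w\in\mathcal W_J^F$) and a bilinear product $*$. Their matrix coefficients lie in $\bar{\mathbf Q}[v,v^{-1}]$. Put
$$\tilde{\mathcal K}_J=\sum_{K\subsetneq J}f_{K,J}\mathcal K_K .$$
Both $\mathcal K_J$ and $\tilde{\mathcal K}_J$ are direct sums of their parts $\mathcal K_J^{\mathfrak o}$, $\tilde{\mathcal K}_J^{\mathfrak o}$ of the various types.

For fixed $\mathfrak o$ we may replace $F$ by a power, so that all relevant character sheaves are $F$-stable and all the $\zeta$ equal $1$. Then $\mathcal K_J^{\mathfrak o}$ is the complexification of the corresponding summand of the algebra in [L06] and [L25]. So the present definition includes Lusztig's.

**1.5.** Let $\mathcal F_{J,n}$ be the space of $G(n)$-invariant functions on $Z_J(n)$. We view these as functions on $G(n)$ which are $U_J(n)$-biinvariant and invariant under conjugation by $L_J(n)$. The map
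$$\phi\mapsto\hat\phi=|U_J(n)|^{-1}\sum_g\phi(g)g$$
identifies $(\mathcal F_{J,n},*)$ with the centralizer of $L_J(n)$ in $u_J\mathbf C[G(n)]u_J$. Here $u_J$ is the averaging idempotent of $U_J(n)$. On functions, $e$ and $f$ are given by
$$\widehat{e_{K,J}\psi}=\hat\psi u_K,\qquad \widehat{f_{K,J}\phi}=[U_K(n):U_J(n)]\sum_{y\in P_J(n)/P_K(n)}y\hat\phi y^{-1}.\tag{a}$$

Let $\mathcal N=\{n\ge1;\ n\equiv1\bmod N\}$, where $N$ is sufficiently divisible; we may enlarge $N$ finitely many times. In particular we assume:

- $N$ is a multiple of the orders of the finitely many $\zeta$ which occur, and of the lengths of the $F$-orbits of character sheaves of $F$-stable type;
- for $n\in\mathcal N$, $F^n$ and $F$ induce the same automorphism of the root datum.

For $n\in\mathcal N$ define $\chi_n:\mathcal K_J\to\mathcal F_{J,n}$ by sending $v$ to $q^{n/2}$ and $A$ to its characteristic function for $F^n$. It extends to those elements of $\underline{\mathcal K}_J$ which have no pole at $q^{n/2}$. By 1.3 and the trace formula, $\chi_n$ commutes with $f,e,*,|_w$.

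By the theory of weights, $\sum_z\chi_n(A)(z)\overline{\chi_n(A')(z)}$ tends to $1$ if $A=A'$ and to $0$ otherwise (compare [L06, 36.9(g)]). Hence:

(b) *Linearly independent elements of $\underline{\mathcal K}_J$ have linearly independent images under $\chi_n$ for large $n$. In particular, an identity holds in $\underline{\mathcal K}_J$ as soon as it holds after applying $\chi_n$ for infinitely many $n\in\mathcal N$.*

It follows that $*$ is associative, that $e_{K,J}$ is a homomorphism, and that, as in [L06, 36.11],
$$f_{K,J}(y)*x=f_{K,J}(y*e_{K,J}x),\qquad x*f_{K,J}(y)=f_{K,J}(e_{K,J}x*y).\tag{c}$$
So $\tilde{\mathcal K}_J$ is a two-sided ideal.

## 2. The case $J=I$

**2.1.** Here $Z_I=G$. We write $\mathcal K(G)=\mathcal K_I$ and use the basis $a_A=v^{\dim G}A$. Three known results are needed.

(i) The characteristic functions of the $F^n$-stable character sheaves on $G$, normalized to weight $\dim G$, form an orthonormal basis of the class functions on $G(n)$. See [L85, §25] and [L12].

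(ii) Each Deligne–Lusztig character is, up to sign, the characteristic function of the complex induced from the corresponding Kummer system on a maximal torus. See [L90] and [Sh].

(iii) Let $r\neq p$ be a good prime which does not divide the number of components of the centre of $G$. Take the irreducible characters in the Lusztig series of the semisimple $r'$-elements. Their restrictions to $r'$-elements form a $\mathbf Z$-basis of the group of virtual Brauer characters. See [GH] and [G93b].

The subspaces spanned by the functions in (i) of the various types annihilate one another, and their sum is the whole algebra of class functions. So each is spanned by irreducible characters. By (ii), these form the corresponding geometric Lusztig series.

Thus for $n\in\mathcal N$ the space $\chi_n\mathcal K(G)$ is spanned by a set $X_n$ of irreducible characters. Their semisimple parameters have order bounded independently of $n$. The set $X_1$ consists of all irreducible characters of $G^F$.

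(a) *There is an integer $m$ such that $\langle\chi_n(a_A),\theta\rangle\in\bar{\mathbf Z}[1/m]$ for all $A$, all $n\in\mathcal N$ and all $\theta\in X_n$.*

Take $m$ divisible by $p$, by the primes excluded in (iii), and by the orders of the parameters just mentioned. Let $\mathcal O$ be the localization of $\bar{\mathbf Z}$ at a prime above some $r\nmid m$.

By the remark in 1.3 and Deligne's integrality theorem [D], the function $\phi=\chi_n(a_A)$ has values in $\bar{\mathbf Z}[1/p]\subset\mathcal O$. The table of irreducible Brauer characters is invertible over $\mathcal O$. So the restriction of $\phi$ to $r'$-elements is an $\mathcal O$-combination of the basis in (iii). Since $X_n$ is part of that basis, the coefficients of $\phi$ with respect to $X_n$ lie in $\mathcal O$. This proves (a).

**2.2.** (a) *Let $a\in\bar{\mathbf Q}(v)$, and suppose that $a(q^{n/2})\in\bar{\mathbf Z}[1/m]$ for infinitely many $n$. Then $a$ is a Laurent polynomial. If it is also bounded on the real line, it is constant.*

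Write $a=b/b'$ with $b,b'$ coprime polynomials, and suppose that $b'$ has a root $\beta\neq0$. Work in a large number field, with a large finite set $S$ of places. A Bézout identity for $b,b'$ shows that $b'(q^{n/2})$ is an $S$-unit for the given $n$. Then $q^{n/2}$ and $q^{n/2}-\beta$ are both $S$-units for infinitely many $n$. This contradicts the Siegel–Mahler theorem, by which the $S$-unit equation has finitely many solutions. The second assertion is then clear.

**Proposition 2.3.** *For $\rho\in\mathrm{Irr}\,G^F$ put*
$$[\rho]=\sum_A\langle\theta_\rho,\chi_1(a_A)\rangle a_A .$$
*These elements form an $\mathcal A$-basis of $\mathcal K(G)$. For each $n\in\mathcal N$ we have $\chi_n[\rho]=\theta_{\rho_n}$ for some $\rho_n\in\mathrm{Irr}\,G(n)$. There is $h_\rho\in\mathcal A$ with $h_\rho(q^{n/2})=|G(n)|/\dim\rho_n$, and the elements $\epsilon_\rho=h_\rho^{-1}[\rho]$ are orthogonal idempotents.*

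The first assertion follows from 2.1(i). Let $m_A(v)$ be the matrix of multiplication by $a_A$ in the basis $(a_{A'})$. At $v=q^{n/2}$ all these matrices are diagonal in the orthonormal basis $X_n$. So they commute with one another and with one another's adjoints. These are polynomial identities, so they hold for all real $v\ne0$.

Choose a rational linear combination $x(v)$ of the $m_A(v)$ with distinct eigenvalues at $v=q^{1/2}$. Let $\pi_i$ be the spectral projectors of $x(v)$ over an algebraic closure of $\bar{\mathbf Q}(v)$. They have rank one and commute with all $m_A(v)$. For a matrix $Y$ of indeterminates, the polynomial
$$\prod_i\bigl(t-\mathrm{tr}(Y\pi_i)\bigr)$$
has coefficients in $\bar{\mathbf Q}(v)$.

For almost all real $v$, the $\pi_i$ specialize to the spectral projectors of a normal matrix. Their entries have modulus at most $1$, so the coefficients are bounded on the real line. For $v=q^{n/2}$ with $n\in\mathcal N$ large, the $\pi_i$ specialize to the orthogonal projectors onto the members of $X_n$. Their entries lie in $\bar{\mathbf Z}[1/m]$ by 2.1(a). By 2.2 the polynomial is independent of $v$. Hence so are its linear factors, and so are the $\pi_i$.

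Setting $v=q^{1/2}$, we see that the images of the $\pi_i$ are spanned by the $[\rho]$. Therefore $[\rho]*[\rho']=0$ for $\rho\ne\rho'$, and $[\rho]*[\rho]=h_\rho[\rho]$ with $h_\rho\in\bar{\mathbf Q}[v,v^{-1}]$. For any $n\in\mathcal N$, the function $\chi_n[\rho]$ is a common eigenvector of norm one. Thus
$$\chi_n[\rho]=\lambda_n\theta_{\rho_n},\qquad|\lambda_n|=1,\qquad h_\rho(q^{n/2})=\lambda_n|G(n)|/\dim\rho_n$$
with $\rho_n$ irreducible and $\lambda_1=1$.

It remains to show that $\lambda_n=1$. By 2.1(a), $\lambda_n\in\bar{\mathbf Z}[1/m]$. The function $h_\rho/h_\rho^*$ takes the values $\lambda_n^2$ and has modulus one on the real line, so it equals $1$ by 2.2. Hence $h_\rho$ is real and $\lambda_n=\pm1$. By 2.2 again, $h_\rho$ divides the order polynomial of $(G,F)$ evaluated at $v^2$, which has no real zero greater than $1$. So $h_\rho$ has constant sign for $v>1$, and $\lambda_n=1$. ∎

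## 3. Hecke algebras

**3.1.** Inverse image from $L_J$ identifies $\mathcal K(L_J)$ with the subalgebra $\mathcal K_J|_1$ of $\mathcal K_J$, compatibly with $\chi_n$. So Proposition 2.3 for $L_J$ gives elements $[\sigma],\epsilon_\sigma\in\underline{\mathcal K}_J$ for $\sigma\in\mathrm{Irr}\,L_J^F$. By the type of $\sigma$ we mean that of $[\sigma]$.

(a) *The $\epsilon_\sigma$ are central in $\underline{\mathcal K}_J$, and their sum is a unit element.*

Indeed, $\chi_n(\epsilon_\sigma)$ corresponds to $u_J$ times the central idempotent of $\sigma_n$, so it is central in $\mathcal F_{J,n}$. The remaining primitive central idempotents of $\mathbf C[L_J(n)]$ have types which are not $F$-stable. They annihilate $\chi_n\mathcal K_J$ by 1.3(b). Now apply 1.5(b).

Let $K\subset J$ and $\tau\in\mathrm{Irr}\,L_K^F$. The element $f_{K,J}[\tau]$ lies in $\mathcal K(L_J)$, and by 1.5(a) it specializes to $\theta$ of the Harish-Chandra induction of $\tau_n$. Similarly $(e_{K,J}[\sigma])|_1$ specializes, up to a fixed power of $v$, to $\theta$ of the Harish-Chandra restriction of $\sigma_n$. So these representations have only constituents of the form $\sigma_n$, respectively $\tau_n$.

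The multiplicities are integers between $0$ and $|W|$, and they are values of Laurent polynomials. Hence they do not depend on $n$. Writing them $\mu(\sigma,\tau)$, we have
$$f_{K,J}[\tau]=\sum_\sigma\mu(\sigma,\tau)[\sigma].\tag{b}$$
In particular $\sigma\mapsto\sigma_n$ preserves cuspidality and Harish-Chandra series.

**3.2.** (a) *The ideal $\underline{\tilde{\mathcal K}}_J$ is the sum of the $\underline{\mathcal K}_J*\epsilon_\sigma$ with $\sigma$ not cuspidal.*

If $\sigma$ is not cuspidal, then $\mu(\sigma,\tau)\neq0$ for some $\tau$ and some $K\subsetneq J$. Multiplying 3.1(b) by $\epsilon_\sigma$ shows that $\epsilon_\sigma$ lies in the ideal. If $\delta$ is cuspidal and $K\subsetneq J$, then $e_{K,J}\epsilon_\delta=0$ by 1.5(a),(b). So $\epsilon_\delta$ annihilates the ideal, by 1.5(c). This proves (a).

**3.3.** Let $\delta\in\mathrm{Irr}\,L_J^F$ be cuspidal, and let $W_\delta$ be its stabilizer in $\mathcal W_J^F$. This group acts faithfully on the real vector space $V$ spanned by the cocharacters of the maximal split central torus of $L_J$. Let $V^+\subset V$ be the open cone defined by $P_J$.

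For a reflection $s\in W_\delta$, let $L_s\supset L_J$ be the Levi subgroup centralizing its fixed hyperplane. The representation of $L_s^F$ induced from $\delta$ has two irreducible constituents. The ratio of their dimensions is $q^{c_s}$ with $c_s\in\mathbf N$.

For connected centre the integrality of $c_s$ is in [L84, 8.6]. In general, take a regular embedding and a representation $\delta'$ lying over $\delta$. If the two dimensions are different, Clifford theory shows that the representation induced from $\delta'$ also has two constituents, with the same ratio of dimensions.

Let $R_\delta$ be the group generated by the reflections with $c_s>0$. The chamber of $R_\delta$ containing $V^+$ determines its simple reflections. If $C_\delta$ is the stabilizer of that chamber, then $W_\delta=R_\delta\rtimes C_\delta$.

Let $l'$ be the length function of $R_\delta$, and let $\mathbf c$ be the weight function with value $c_s$ on each simple reflection $s$. Extend both to $W_\delta$, constant on cosets of $C_\delta$. The algebra $\mathcal H_\delta$ has an $\mathcal A$-basis $(T_w)_{w\in W_\delta}$, with
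$$T_wT_{w'}=T_{ww'}\quad\text{if } l'(ww')=l'(w)+l'(w'),$$
$$(T_s-v^{c_s})(T_s+v^{-c_s})=0\quad\text{for $s$ simple}.$$

Let $u\in\mathbf C[G^F]$ be the idempotent corresponding to $\chi_1(\epsilon_\delta)$. Then
$$u\mathbf C[G^F]u=\mathrm{End}(\delta)\otimes\bigl(\mathcal F_{J,1}*\chi_1(\epsilon_\delta)\bigr).\tag{a}$$
So the second factor is opposite to the endomorphism algebra of the representation induced from $\delta$. The theorem of Howlett and Lehrer [HL], together with the triviality of their cocycle ([L84, 8.6], [G93a]), therefore gives:

(b) *The algebra $\mathcal F_{J,1}*\chi_1(\epsilon_\delta)$ is isomorphic to the specialization of $\mathcal H_\delta$ at $v=q^{1/2}$, with $T_w$ corresponding to a function supported on $P_JwP_J$.*

We call such a basis of functions a standard basis.

**3.4.** (a) *For $n\in\mathcal N$, the data $W_\delta$ and $(c_s)$ are the same for $(\delta_n,F^n)$ as for $(\delta,F)$.*

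Conjugation by a rational representative of an element of $\mathcal W_J^F$ preserves good complexes on $L_J$. So it permutes the basis of $\mathcal K(L_J)$ up to roots of unity. For $N$ sufficiently divisible it commutes with $\chi_n$, hence with $\sigma\mapsto\sigma_n$. This gives $W_{\delta_n}=W_\delta$.

Let $\rho,\rho'$ be the two constituents attached to $s$, with $\dim\rho\geq\dim\rho'$. By 3.1 applied to $L_s$, the constituents for $\delta_n$ are $\rho_n,\rho'_n$. So $h_{\rho'}/h_\rho$ takes at $q^{n/2}$ a value $q^{nc(n)}$, where the integers $c(n)$ are bounded. One value $c$ occurs infinitely often, and then $h_{\rho'}/h_\rho=v^{2c}$. Thus $c(n)$ is constant, and (a) follows.

We now define the basis. Fix a standard basis for $n=1$. Let $\rho\in\mathrm{Irr}\,G^F$ be the constituent of the representation induced from $\delta$ which corresponds to the character $T_w\mapsto q^{\mathbf c(w)/2}$. Put $p_\delta=\sum_{w\in W_\delta}v^{2\mathbf c(w)}$ and
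$$z_\delta=e_{J,I}(\epsilon_\rho)*\epsilon_\delta,\qquad T_{w,\delta}=v^{-\mathbf c(w)}p_\delta\cdot z_\delta|_w\quad(w\in W_\delta).\tag{b}$$

**Theorem 3.5.** *Let $G$ be any connected reductive group over $F_q$, and let $J\subset I$.*

(a) *For every cuspidal $\delta\in\mathrm{Irr}\,L_J^F$, the map $T_w\mapsto T_{w,\delta}$ is an isomorphism of algebras $\underline{\mathcal H}_\delta\to\underline{\mathcal K}_J*\epsilon_\delta$. The element $T_{w,\delta}$ is a combination of character sheaves on $Z_J^w$. For every $n\in\mathcal N$, including $n=1$, the functions $\chi_n(T_{w,\delta})$ form a standard basis for $\delta_n$.*

(b) *These maps induce an isomorphism of $\mathbf C(v)$-algebras*
$$\bigoplus_{\delta\ \mathrm{cuspidal}}\underline{\mathcal H}_\delta\ \xrightarrow{\ \sim\ }\ \underline{\mathcal K}_J/\underline{\tilde{\mathcal K}}_J .$$

For each $n\in\mathcal N$ choose a standard basis $T_w^{(n)}$ for $\delta_n$, taking the one already fixed when $n=1$. By 3.4(a), it satisfies the relations of $\mathcal H_\delta$ at $v=q^{n/2}$.

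We have $\mu(\rho,\delta)=1$. So by 3.1, $\chi_n(z_\delta)$ is the central idempotent of a one-dimensional representation $\xi_n$ of the specialized algebra:
$$\chi_n(z_\delta)=\gamma_n^{-1}\sum_w\xi_n(T^{(n)}_{w^{-1}})T_w^{(n)},\qquad \gamma_n=\sum_w\xi_n(T^{(n)}_w)\,\xi_n(T^{(n)}_{w^{-1}}).$$

For each simple $s$, the value $\xi_n(T_s^{(n)})$ is $q^{nc_s/2}$ or $-q^{-nc_s/2}$. Hence $\gamma_n$ is the value at $q^{n/2}$ of one of finitely many Laurent polynomials, determined by these choices. The first choice for all $s$ gives $p_\delta$. Every other choice gives a function strictly smaller than $p_\delta$ on $v>1$.

On the other hand $z_\delta|_1=\gamma^{-1}\epsilon_\delta$ for some $\gamma\in\mathbf C(v)$, and $\gamma(q^{n/2})=\gamma_n$ for all $n\in\mathcal N$. So $\gamma$ is one of those polynomials. Taking $n=1$ shows that $\gamma=p_\delta$. Therefore $\xi_n(T_s^{(n)})=q^{nc_s/2}$ for all $n$ and $s$.

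After multiplying the basis by a linear character of $W_\delta/R_\delta$, we may assume that $\xi_n(T_w^{(n)})=q^{n\mathbf c(w)/2}$ for all $w$. Restricting $\chi_n(z_\delta)$ to $P_JwP_J$ then gives
$$\chi_n(T_{w,\delta})=T_w^{(n)}\qquad(n\in\mathcal N).$$
By 1.5(b), the $T_{w,\delta}$ satisfy the relations of $\mathcal H_\delta$, and $\underline{\mathcal K}_J*\epsilon_\delta$ has dimension at most $|W_\delta|$. The $T_{w,\delta}$ are nonzero and have disjoint supports, so they form a basis. This proves (a). Part (b) follows from (a), 3.1(a) and 3.2(a). ∎

Now let $K\subset J$ and let $\delta\in\mathrm{Irr}\,L_K^F$ be cuspidal. We identify $\underline{\mathcal H}_\delta$ with $\underline{\mathcal K}_K*\epsilon_\delta$. Let $\underline{\mathcal H}_{\delta,J}$ be the span of the $T_w$ with $w\in W_\delta\cap W_J$. It consists of the elements supported on $P_J$, so it is a subalgebra.

**Theorem 3.6.** *Let $(K,\delta)$ run over representatives for the Harish-Chandra series of $L_J^F$. The maps $x\mapsto e_{K,J}(x)*\epsilon_\delta$ define an isomorphism of algebras*
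$$\underline{\mathcal K}_J\ \xrightarrow{\ \sim\ }\ \bigoplus_{(K,\delta)}\{y\in\underline{\mathcal H}_\delta;\ y\text{ commutes with }\underline{\mathcal H}_{\delta,J}\}.$$

Let $b_\delta$ be the sum of the $\epsilon_\sigma$ with $\mu(\sigma,\delta)\ne0$. By 3.1(a), $\underline{\mathcal K}_J$ is the direct sum of the algebras $\underline{\mathcal K}_J*b_\delta$. The map $\psi(x)=e_{K,J}(x)*\epsilon_\delta$ vanishes on all of them except the one indexed by $\delta$. We must show that it maps this one isomorphically onto the centralizer.

First fix $n\in\mathcal N$. Let $b,u\in\mathbf C[G(n)]$ correspond to $b_\delta,\epsilon_\delta$, and put
$$E=b\,\mathbf C[G(n)]\,b,\qquad \Lambda=b\,\mathbf C[L_J(n)].$$
The algebra $\mathcal F_{J,n}*\chi_n(b_\delta)$ is the centralizer of $\Lambda$ in $E$. This is the space of $\Lambda$-bimodule maps $\Lambda\to E$.

The idempotent $u\in\Lambda$ acts nontrivially on every simple $\Lambda$-module. By Morita equivalence, $x\mapsto xu$ is an isomorphism from that centralizer onto the centralizer of $u\Lambda u$ in $uEu$. Apply 3.3(a) to $G$ and to $L_J$. It identifies the latter with the centralizer of the specialization of $\underline{\mathcal H}_{\delta,J}$ in that of $\underline{\mathcal H}_\delta$. So the assertion holds for functions.

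By 3.1(b), the element
$$f_{K,J}(\epsilon_\delta)=\sum_\sigma\mu(\sigma,\delta)h_\sigma h_\delta^{-1}\epsilon_\sigma$$
has an inverse $\kappa$ in $\underline{\mathcal K}_J*b_\delta$. Put $\psi'(y)=f_{K,J}(y)*\kappa$. By 1.5(c), $\psi'\psi$ is the identity on $\underline{\mathcal K}_J*b_\delta$, and the same holds for functions. So on functions, $\psi'$ is the inverse of the isomorphism just found.

By 1.5(b), $\psi$ takes values in the centralizer of $\underline{\mathcal H}_{\delta,J}$. If $y$ lies in this centralizer, then $\psi\psi'(y)=y$ holds after applying $\chi_n$ for all large $n$, hence holds. ∎

## 4. The integral structure

**4.1.** In this section $\delta\in\mathrm{Irr}\,L_J^F$ is cuspidal, and either $G$ has connected centre or $\delta$ is unipotent. In both cases the following is known [L84, 8.5, 8.6].

(a) *We have $C_\delta=1$, and any element of $\mathcal W_J^F$ which stabilizes the Lusztig series of $\delta$ stabilizes $\delta$.*

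The algebra $\underline{\mathcal H}_\delta$ is then split semisimple. Its irreducible characters have values in $\mathcal A$ on the $T_w$, and they specialize bijectively to the irreducible characters at $v=1$ and at $v=q^{n/2}$ [GP, 7.4, 9.3]. Define $\Phi:\underline{\mathcal K}_J\to\underline{\mathcal H}_\delta$ by $x*\epsilon_\delta=h_\delta\Phi(x)$.

(b) *For each simple $\underline{\mathcal H}_\delta$-module $E$ there is $\rho\in\mathrm{Irr}\,G^F$ with the following property. For all $x$ of the same type as $\delta$, the coefficient of $[\rho]$ in $f_{J,I}(x)$ is $\mathrm{tr}(\Phi(x),E)$.*

Let $\rho$ belong to the Harish-Chandra series of $\delta$. By 1.5(a), the coefficient in question specializes to
$$|L_J(n)|^{-1}\,\mathrm{tr}\bigl(\widehat{\chi_n(x)},\rho_n\bigr).$$
The $U_J(n)$-invariants of $\rho_n$ are a sum of $\mathcal W_J^F$-conjugates of $\delta_n$. By (a), the conjugates other than $\delta_n$ have a different type, so $\chi_n(x)$ kills them. The expression is therefore the trace of $\chi_n\Phi(x)$ on the multiplicity space of $\delta_n$.

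As $\rho$ varies, these multiplicity spaces are all the simple modules of the specialized algebra. This gives a bijection between the $\rho$ and the $E$ for each $n$. One bijection occurs for infinitely many $n$, and (b) follows.

**4.2.** Let $w\in W_\delta$, and let $A$ be an $F$-stable character sheaf on $Z_J^w$. We give it the mixed structure of $A^\sharp$ and identify it with $A^\sharp|_w\in\mathcal K_J$. By considering supports,
$$\Phi(v^{\dim P_J}A)=S_{A,\delta}T_w\quad\text{with }S_{A,\delta}\in\mathbf C(v).$$
This is zero unless $A$ has the type of $\delta$, which we now assume.

(a) *The number $|S_{A,\delta}(q^{n/2})|$ is the norm of the $\delta_n$-component of $q^{n\dim L_J/2}\chi_n(A_0)$.* Here $A_0$ is as in 1.1(c), twisted to weight $0$, and $\|\phi\|^2=|L_J(n)|^{-1}\sum_{g\in D_w(n)}|\phi(g)|^2$.

The idempotent $\chi_n(z_\delta)$ is self-adjoint, so $\chi_n(T_{w^{-1}})$ is the adjoint of $\chi_n(T_w)$. The coefficient of $T_1$ in $T_wT_{w^{-1}}$ is $1$. Evaluating this product at the identity of $G$ gives
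$$\sum_{g\in G(n)/U_J(n)}|\chi_n(h_\delta T_w)(g)|^2=|L_J(n)| .$$
Hence the restriction of $\chi_n(h_\delta T_w)$ to $D_w(n)$ has norm $q^{-nl(w)/2}$. By 1.1(c), the restriction of $\chi_n(v^{\dim P_J}A)$ is $\pm q^{-nl(w)/2}q^{n\dim L_J/2}\chi_n(A_0)$. This proves (a).

(b) *We have $S_{A,\delta}\in\mathbf C[v^{-1}]$.*

Apply 4.1(b) to $x=v^{\dim P_J}A$ and to the module $T_y\mapsto v^{\mathbf c(y)}$. Since the $[\rho]$ form an $\mathcal A$-basis of $\mathcal K(G)$, we get $S_{A,\delta}\in\mathcal A$. The norm of $q^{n\dim L_J/2}\chi_n(A_0)$ tends to $1$, so $S_{A,\delta}$ is bounded at infinity by (a). This proves (b).

**4.3.** Let $\le$ be the Bruhat order of the Coxeter group $W_\delta$.

(a) *If $y'<y$, then $l(y')<l(y)$.*

The number $l(y)$ counts the root hyperplanes in $V$ which separate $V^+$ from $yV^+$. Each is counted as many times as there are positive roots of $G$ defining it. We may assume that $y'=ty$, where $t$ is a reflection whose hyperplane $H$ separates $V^+$ from $yV^+$. Join these two cones by a generic segment, and apply $t$ to the part beyond $H$. The resulting path joins $V^+$ to $tyV^+$ with fewer crossings. This proves (a).

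Let $\mathcal C$ be a conjugacy class in $W_\delta$. By [GP, 8.2] there is a trace $\tau_{\mathcal C}:\mathcal H_\delta\to\mathcal A$ with the following property. If $y$ has minimal $l'$-length in its class, then $\tau_{\mathcal C}(T_y)$ is $1$ for $y\in\mathcal C$ and $0$ otherwise. At $v=1$ this trace is the indicator function of $\mathcal C$.

(b) *If $\tau_{\mathcal C}(T_y)\neq0$, then $y'\le y$ for some $y'\in\mathcal C$.*

We use induction on $l'(y)$. The assertion is clear if $y$ is minimal in its class. A cyclic shift which preserves length changes neither $\tau_{\mathcal C}(T_y)$ nor the set of classes represented by subwords of $y$. So by [GP, 3.2.9] we may assume that $l'(sys)=l'(y)-2$ for a simple reflection $s$. Then
$$\tau_{\mathcal C}(T_y)=\tau_{\mathcal C}(T_{sys})+(v^{c_s}-v^{-c_s})\tau_{\mathcal C}(T_{sy}),$$
with $sys<y$ and $sy<y$. This completes the induction.

**Proposition 4.4.** *In the setting of 4.2, $S_{A,\delta}$ is a constant.*

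Put $\eta=\Phi(v^{\dim P_J}A^\sharp)$. The support of $A^\sharp$ lies in the closure of $Z_J^w$. So $\eta$ is $S_{A,\delta}T_w$ plus a combination of the $T_y$ with $l(y)<l(w)$.

By the relative hard Lefschetz theorem, the coefficients of $v^{-\dim U_J}f_{J,I}(A^\sharp)$ in the basis of character sheaves are invariant under $v\mapsto v^{-1}$ (compare [L06, 36.9(c)]). We have $\dim P_J+\dim U_J=\dim G$, and the $[\rho]$ are constant combinations of the $a_{A'}$. So the coefficient of each $[\rho]$ in $f_{J,I}(v^{\dim P_J}A^\sharp)$ is invariant too. By 4.1(b), $\mathrm{tr}(\eta,E)$ is invariant for every simple module $E$.

Extend $a\mapsto\bar a$ to the ring involution of $\underline{\mathcal H}_\delta$ with $\bar T_y=T_{y^{-1}}^{-1}$. For any $E$, the function $x\mapsto\overline{\mathrm{tr}(\bar x,E)}$ is an irreducible character which agrees with that of $E$ at $v=1$. So it is the character of $E$. It follows that every trace vanishes on $\eta-\bar\eta$.

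By 4.3(a), $\eta-\bar\eta$ is $(S_{A,\delta}-\bar S_{A,\delta})T_w$ plus a combination of the $T_y$ with $l(y)<l(w)$.

Suppose first that $w$ minimizes $l$ on its conjugacy class $\mathcal C$ in $W_\delta$. By 4.3, $\tau_{\mathcal C}$ kills all these $T_y$, while $\tau_{\mathcal C}(T_w)\neq0$. Hence $S_{A,\delta}=\bar S_{A,\delta}$, and $S_{A,\delta}$ is constant by 4.2(b).

In general, choose $x\in W_\delta$ such that $xwx^{-1}$ minimizes $l$ on $\mathcal C$. Conjugation by a representative of $x$ in $G^F$ fixes $\delta_n$ and carries $A_0$ to a character sheaf on $D_{xwx^{-1}}$. By 4.2(a) and the case just treated, $|S_{A,\delta}(q^{n/2})|$ is independent of $n$. So $S_{A,\delta}S_{A,\delta}^*$ is constant. Both factors lie in $\mathbf C[v^{-1}]$, so $S_{A,\delta}$ is constant. ∎

**Theorem 4.5.** *Let $\mathfrak o$ be an $F$-stable type. Assume that $G$ has connected centre or that $\mathfrak o$ is unipotent. Let $\delta$ run over the irreducible cuspidal representations of $L_J^F$ of type $\mathfrak o$.*

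(a) *If $A$ is an $F$-stable character sheaf of type $\mathfrak o$ on $Z_J^w$, with $w\in\mathcal W_J^F$, then*
$$v^{\dim P_J}A\equiv\sum_{\delta:\,w\in W_\delta}S_{A,\delta}\,h_\delta\,T_{w,\delta}\pmod{\underline{\tilde{\mathcal K}}_J},\qquad S_{A,\delta}\in\mathbf C .$$

(b) *The isomorphism of 3.5(b) identifies the quotient of $\mathcal K^{\mathfrak o}_J/\tilde{\mathcal K}^{\mathfrak o}_J$ by its $\mathcal A$-torsion with $\bigoplus_\delta h_\delta\mathcal H_\delta$.*

Part (a) is Proposition 4.4. The quotient in (b) is the image of $\mathcal K_J^{\mathfrak o}$ in $\underline{\mathcal K}_J/\underline{\tilde{\mathcal K}}_J$. For $x\in\mathcal K_J^{\mathfrak o}$ we have $x*\epsilon_\delta=\sum_{w\in W_\delta}x|_w*\epsilon_\delta$, and $x|_w$ is an $\mathcal A$-combination of sheaves as in (a). So the image is contained in $\bigoplus_\delta h_\delta\mathcal H_\delta$.

For fixed $w$, Theorem 3.5 shows that the rank of the matrix $(S_{A,\delta})$ equals the number of $\delta$ with $w\in W_\delta$. Its entries are constants. Hence each $h_\delta T_{w,\delta}$ is the image of a $\mathbf C$-linear combination of the $v^{\dim P_J}A$. ∎

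## 5. Complements

**5.1.** In this section $G$ is split and only the unipotent type is considered. We replace $q$ by a power as in 1.4, so that we are in the setting of [L25].

Suppose that $L_J^F$ has exactly one unipotent cuspidal representation $\delta$. Then the isomorphism of 3.5(b) is defined over $\mathbf Q(v)$. Indeed, the quotient algebra and its lines $\mathbf C(v)T_w$ are defined over $\mathbf Q(v)$. Since $c_s>0$, the element $T_s$ is the only member of its line which satisfies the quadratic relation. So all the $T_w$ are fixed by $\mathrm{Aut}(\mathbf C)$.

For example, take $G$ symplectic and $J=J_t$ of type $B_{k^2+k}$, with the notation of [L25]. By [L25, 3.2] we have $h_\delta=2^k(v^2-1)^t\mathbf P(v^2)$. For the cuspidal sheaf $A$ on $Z_J^w$, 4.2(a) and [L25, 2.1, 2.8] give $|S_{A,\delta}|=2^{-k}$. Thus $A$, suitably normalized, has class $(v^2-1)^t\mathbf P(v^2)T_w$. This recovers [L25, 3.5].

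For $G$ of type $E_8$, the known parameters [L84] give the following quotients:

| Type of $J$ | Hecke algebra | Exponents $c_s$ |
|---|---|---|
| $D_4$ | type $F_4$ | $1,1,4,4$ |
| $E_6$ | two copies of type $G_2$ | $1,9$ |
| $E_7$ | two copies of type $A_1$ | $15$ |

**5.2.** Let $\mathcal K^w_{J,cu}$ be the span of the cuspidal unipotent character sheaves on $Z_J^w$, and consider the map
$$\bigoplus_{w\in\mathcal W_J}\underline{\mathcal K}^w_{J,cu}\longrightarrow\underline{\mathcal K}_J/\underline{\tilde{\mathcal K}}_J .$$
It is asserted to be bijective for symplectic groups in [L25, 2.15], and this is announced for all $G$ in [L25, 4.3(c)]. It can fail in three ways.

In (a) and (b) we take $p$ large and use the classification in [L09]. By it, the cuspidal unipotent character sheaves on $D_w$ correspond to the unipotent cuspidal representations of the form of $L_J$ twisted by $w$.

(a) Let $G=Sp_6$ and let $J$ be of type $A_2$. The group $GL_3(F_q)$ has no unipotent cuspidal representation, so the target is zero. The nontrivial $w\in\mathcal W_J$ gives the form ${}^2A_2$, so $D_w$ carries a cuspidal unipotent character sheaf. The map is not injective. This does not affect the subsets $J_t$ used in [L25, 3.5].

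(b) Let $G=SO_{10}$ and let $J$ be of type $D_4$. By 3.5 the target has dimension $2$. The nontrivial $w\in\mathcal W_J$ gives the form ${}^2D_4$, so $D_w$ carries no cuspidal unipotent character sheaf. The map is not surjective, and $T_w$ is represented by noncuspidal sheaves.

(c) Let $G$ be of type $E_7$ and let $J=I$. There are two unipotent cuspidal representations $\delta,\delta'$, so the target has dimension $2$. By [L84, 4.23], $\theta_\delta+\theta_{\delta'}$ is, up to sign, the difference of the almost characters attached to the two $512$-dimensional representations of $W$. It is therefore a combination of Deligne–Lusztig characters.

By 2.1(i),(ii), the characteristic function of a cuspidal character sheaf $A$ is orthogonal to such a combination. So $S_{A,\delta}+S_{A,\delta'}=0$ for every cuspidal $A$, and the map has rank at most $1$. The same example shows that the decomposition announced in [L25, 4.3(b)] fails. Theorem 3.6 gives a decomposition which holds for every $G$.
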